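\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cF{\mathcal F}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cW{\mathcal W}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title{Waring--Goldbach Problem with Piatetski-Shapiro Primes in the Range $1<c<12/11$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the asymptotic formula for sums of $s$ $k$th powers of primes of the form $\lfloor m^c\rfloor$ for all $1<c<12/11$ and $s\ge\max(k^2-k,s_0)$, where $s_0$ is an absolute constant. Earlier results required $c-1\ll k^{-2}$, however many variables were used.
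\end{abstract}

\section{Introduction}
Let $k\ge3$ and $c>1$. Put $\cA_c=\{\lfloor m^c\rfloor:m\in\N\}$, and let $\cP_c$ be the set of primes in $\cA_c$. Piatetski-Shapiro \cite{PS} counted these primes asymptotically for $1<c<12/11$. We study, in the same range, the number $R_{s,k}^{(c)}(\cN)$ of solutions of
\[
\cN=p_1^k+\dots+p_s^k,\qquad p_1,\dots,p_s\in\cP_c .
\]
Let $K(k)$ be the product of $p^{v+1}$ over the primes with $(p-1)\mid k$, where $p^v\,\|\,k$, doubled if $k$ is even.

\begin{theorem}\label{main}
There is an absolute constant $s_0$ such that, for $k\ge3$, $1<c<12/11$ and $s\ge\max(k^2-k,s_0)$,
\[
R_{s,k}^{(c)}(\cN)=\biggl(\frac{\Gamma(1+1/(ck))^s}{\Gamma(s/(ck))}\,\mathfrak S(\cN)+o(1)\biggr)\frac{\cN^{s/(ck)-1}}{(\log\cN^{1/k})^s},
\]
where $\mathfrak S(\cN)$ is the singular series \eqref{sing}.
\end{theorem}

Since $\mathfrak S(\cN)\asymp1$ for $\cN\equiv s\pmod{K(k)}$ by \cite[Lemmas 8.10 and 8.12]{Hua}, every large $\cN$ in this class is represented.

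The closest earlier result is that of Akbal and G\"ulo\u glu \cite{AG}. For $k\ge4$ they require
\[
s>2t,\qquad c-1<\frac{s-2t}{(\nu-1)s+2t\nu}.
\]
Here $\nu\sim27k^2/2$, and $2t$ is an exponent at which Hua's mean value bound holds. Thus $c-1\ll k^{-2}$ for all $s$, and $c-1\ll k^{-4}$ for $s=2t+1$. The best published exponents are $2t=k^2-k+(2+o(1))\sqrt{2k}$, see \cite{Bo,W2}, so for large $k$ Theorem \ref{main} also uses fewer variables. For $k=3$ the range in \cite{AG} stays below $80/77$, and Long, Li, Zhang and Sui \cite{LLZS} have obtained $c<320/317$ for nine cubes.

Theorem \ref{main} rests on the following two estimates, in which $\delta=1/c$.

\begin{theorem}\label{exp}
Let $1<c<12/11$ and $k\ge1$. There is $\sigma=\sigma(c,k)>0$ such that, uniformly for real polynomials $P$ of degree at most $k$,
\[
\sum_{p\le X,\ p\in\cP_c}e(P(p))=\sum_{p\le X}\delta p^{\delta-1}e(P(p))+O(X^{\delta-\sigma}).
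\]
\end{theorem}

\begin{theorem}\label{mean}
There is an absolute even constant $s_0$ such that, for $k\ge3$, $1<c<12/11$ and $2t=\max(k^2-k,s_0)-2$,
\[
\int_0^1\biggl|\sum_{X<n\le2X,\ n\in\cA_c}e(\alpha n^k)\biggr|^{2t}d\alpha\ll X^{2t\delta-k+\eps}.
\]
\end{theorem}

For $P(x)=\alpha x^k$, Theorem \ref{exp} was known for $c<80/77$ if $k=3$, and for $c<\nu/(\nu-1)$ if $k\ge4$ \cite{AG}. The tables in \cite{Ta} also list the wider ranges known for $k\le2$. Shao and Sun \cite{SS} treat nilsequences of degree $k$ when $1-\delta<(4000k2^k)^{-1}$. These works expand the indicator of $\cA_c$ in a Fourier series, so a Weyl-type saving has to exceed the reciprocal of the density of $\cA_c$. We sum instead along short progressions on which the indicator is constant, and then any saving suffices.

Progressions in such sequences were studied in \cite{FW,SY}, and local linearization is used in \cite{Sp}. A covering by progressions with nearly constant multiplicity occurs in \cite[\S12]{LGR}, and two-dimensional progressions are applied to divisor sums in \cite{MSTT}. The proof of Lemma \ref{lattice} is that of Eskin, Margulis and Mozes \cite{EMM}. Theorem \ref{mean} adapts Wooley's shifting argument \cite{W1}, Bourgain's interpolation \cite{Bo}, Daemen's binomial descent \cite{Da} and Br\"udern's pruning \cite{Br}.

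\begin{remark}
The constant $s_0$ is computable but large, so nothing new follows for small values of $s$, such as nine cubes. Nor do we reach the range $c<2817/2426$ of the prime number theorem in \cite{RS}. Our main term agrees with \cite[Lemma 3.1]{AG}; the statement of the main theorem in the arXiv version of \cite{AG} omits a factor $k^s$.
\end{remark}

\section{Preliminaries and Notation}
\subsection{Notation}
We fix $1<c<12/11$, take $X$ large, and put
\[
\delta=1/c,\qquad\theta=1-\delta<1/12,\qquad H=X^\theta .
\]
As usual $e(x)=e^{2\pi ix}$, $\|x\|$ is the distance from $x$ to $\Z$, and $n\sim N$ stands for $N<n\le2N$. The symbol $\E$ denotes an average, and for an integer vector $|h|=\max|h_i|$. Implied constants may depend on $c,k,s,\eps$ and on other fixed parameters. The dependence of \emph{exponents} will be indicated where it matters.

\subsection{Preliminaries}
\subsubsection{The sequence $\cA_c$}
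For real $y\ge1$ put
\[
\ell(y)=(y+1)^\delta-y^\delta,\qquad\chi_\ell(x)=1_{\{-x\}<\ell}-\ell,\qquad\Theta(y)=\chi_{\ell(y)}(y^\delta).
\]
Since $n\in\cA_c$ precisely when $[n^\delta,(n+1)^\delta)$ contains an integer,
\begin{equation}\label{ind}
1_{\cA_c}(n)=\ell(n)+\Theta(n)=\delta n^{\delta-1}+\Theta(n)+O(n^{\delta-2}).
\end{equation}

\subsubsection{The Waring--Goldbach problem}
The singular series is
\begin{equation}\label{sing}
\mathfrak S(\cN)=\sum_{q\ge1}\sum_{\substack{a\le q\\(a,q)=1}}\biggl(\frac1{\varphi(q)}\sum_{\substack{x\le q\\(x,q)=1}}e(ax^k/q)\biggr)^se(-a\cN/q).
\end{equation}
With $\cL=\log X$, let $\mathfrak M_\kappa$ be the set of $\alpha\in\R/\Z$ such that $\|q\alpha\|\le\cL^\kappa X^{-k}$ for some $q\le\cL^\kappa$. Its complement is $\mathfrak m_\kappa$.

\subsection{Standard Lemmas}

\begin{lemma}\label{weyl}
For $J\ge1$ there is $C=C(J)$ such that the following hold for $0<\kappa\le1/2$.

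{\rm(a)} If $|\E_{l\le N}e(\beta_1l+\dots+\beta_Jl^J)|\ge\kappa$, then some $q\le\kappa^{-C}$ satisfies $\|q\beta_j\|\le\kappa^{-C}N^{-j}$ for all $j$.

{\rm(b)} Let $1\le j\le J$ and $\lambda,1/N\le\kappa^C$. If $\|\omega d^j\|\le\lambda$ for at least $\kappa N$ integers $1\le d\le N$, then some $q\le\kappa^{-C}$ satisfies $\|q\omega\|\le\kappa^{-C}\lambda N^{-j}$.
\end{lemma}
\begin{proof}
Part (a) is Weyl's theorem in the form of \cite[\S4]{GT}. In (b), the Erd\H os--Tur\'an inequality and (a) give $q\omega=b+\beta$ with $b\in\Z$ and $q,|\beta|N^j\le\kappa^{-O(1)}$. For the given $d$, the number $\beta d^j$ is within $q\lambda$ of one of $\kappa^{-O(1)}$ integers. Two values of $d$ at distance at least $\kappa^{O(1)}N$ give the same integer, and we subtract.
\end{proof}

The next lemma follows from Selberg's majorants and minorants \cite[Chapter 1]{Mo}.

\begin{lemma}\label{disc}
Let $\rho\le2$, and let $I_1,\dots,I_\rho$ be arcs of lengths $\ell_i\ge1/N$. Among any points $x_1,\dots,x_n\in(\R/\Z)^\rho$, the number lying in $\prod I_i$ is
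\[
\ell_1\cdots\ell_\rho\biggl(n+O\Bigl(\frac n{N\min\ell_i}+\sum_{0<|h|\le N}\Bigl|\sum_je(h\cdot x_j)\Bigr|\Bigr)\biggr).
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 1]{FI}}]\label{spacing}
For fixed $\mu\ne0$, the number of $h,h'\sim B$ and $n,n'\sim N$ with $|hn^\mu-h'n'^\mu|\le\omega BN^\mu$ is $O((BN)^{1+\eps}+\omega B^2N^2)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{W2}; see \cite{BDG} for $r=k$}]\label{vmvt}
For $2\le r\le k$ and any set $\cS$ of positive integers of size $O(X)$,
\[
\int_{[0,1]^r}\Bigl|\sum_{n\in\cS}e(\alpha_1n+\dots+\alpha_{r-1}n^{r-1}+\alpha_rn^k)\Bigr|^{r(r+1)}d\boldsymbol\alpha\ll X^\eps|\cS|^{r(r+1)/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 3]{Ku}}]\label{kum}
There are $\sigma_1,C>0$, depending on $k$, such that for all real $\alpha$ and $N\ge2$ some reduced fraction $a/q$ satisfies
\[
\sum_{N\le p<2N}e(\alpha p^k)\ll N^{1-\sigma_1}+\frac{q^\eps N\log^CN}{(q+N^k|q\alpha-a|)^{1/2}}.
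\]
\end{lemma}

\begin{lemma}\label{descent}
Let $a,d$ be coprime positive integers, and put $\lambda_j=\|\xi a^{n-j}d^j\|$. If $a\lambda_{j+1}+d\lambda_j<1$ for $0\le j<n$, then $\|\xi\|\le\lambda_0a^{-n}$.
\end{lemma}
\begin{proof}
The nearest integers $b_j$ satisfy $ab_{j+1}=db_j$, whence $a^n\mid b_0$.
\end{proof}

\begin{lemma}\label{lattice}
Fix a nondegenerate real ternary quadratic form $q$. Uniformly for lattices $\Lambda\subset\R^3$ and $0<\omega\le1$,
\[
\#\{z\in\Lambda:|z|\ll1,\ |q(z)|\ll\omega\}\ll\omega^{-1/2-\eps}\,\#\{z\in\Lambda:|z|\le\omega^{1/2}\}.
\]
\end{lemma}
\begin{proof}
The definite case is trivial, so take $q$ to be the discriminant on the space of polynomials $z(x)$ of degree at most $2$. Fix a large integer $B$. For $0\le i<B$ put $(g_iz)(x)=Bz((i+x)/B)$. Since $|g_iz|\gg|z(i/B)|+|z'(i/B)|+|z''|/B$,
\begin{equation}\label{contract}
\E_i|g_iz|^{-1}\le C(\log B)|z|^{-1},
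\end{equation}
with $C$ absolute. As $g_i\in SO(q)$, the same holds on $\wedge^2\R^3$.

Let $\alpha_0=1$, and let $1/\alpha_j(\Lambda)$ be the least nonzero value of $|z_1\wedge\dots\wedge z_j|$ with $z_1,\dots,z_j\in\Lambda$. For $j=1,2$, two such wedges that are not proportional have lengths with product at least $1/(\alpha_{j-1}\alpha_{j+1})$, as one sees from their cross product. Applying \eqref{contract} to the shortest wedge, we get
\[
\E_i\alpha_j(g_i\Lambda)\le C(\log B)\alpha_j(\Lambda)+O_B\bigl((\alpha_{j-1}(\Lambda)\alpha_{j+1}(\Lambda))^{1/2}\bigr).
\]
If $\epsilon_B>0$ is small enough, $\Phi=\alpha_0+\epsilon_B(\alpha_1+\alpha_2)+\alpha_3$ therefore satisfies $\E_i\Phi(g_i\Lambda)\le2C(\log B)\Phi(\Lambda)$. By Minkowski's second theorem, $\Phi(\Lambda)$ is comparable to the number of points of $\Lambda$ in the unit ball.

By dyadic subdivision and rescaling it suffices to count points with $|z|\asymp1$. After replacing $z(x)$ by $z(-x)$ or $x^2z(\pm1/x)$ if necessary, such a point is $z_2(x-x_0)^2+O(\omega)$ with $0\le x_0\le1+O(\omega)$. Choose $n$ with $B^n\asymp\omega^{-1/2}$. The $n$-fold products of the $g_i$ are the maps $z\mapsto B^nz((i+x)/B^n)$ with $0\le i<B^n$, and one of them sends our point to a vector of length $O(\omega^{1/2})$. The count is thus $\ll(2CB\log B)^n\Phi(\omega^{-1/2}\Lambda)$. Take $B$ large in terms of $\eps$.
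\end{proof}

\subsection{Exponential sum estimates}
We prove Theorem \ref{exp} after three lemmas. The first separates polynomials from negative powers.

\begin{lemma}\label{joint}
Fix $\mu<0$ and $\rho\le2$. For $U\ge2$ and $\lambda\in\R^\rho$, let $\nu$ be $U^\rho$ times Lebesgue measure on
$\{x\in[1,2]:\|\lambda_ix^\mu\|\le1/U\text{ for all }i\}$, and put
\[
\cR_0=\sum_{0<|h|\le U}(1+|h\cdot\lambda|)^{-1/2}.
\]
Then $\nu(I)\ll|I|+\cR_0$ for every interval $I$. Further, there is $C=C(J)$ with the following property. Let $\psi$ be a real polynomial of bounded degree with at most $J$ terms, and suppose that $\nu\{\|\psi\|\le\omega\}\ge\kappa$, where $\kappa$ is small and $\omega,\cR_0\le\kappa^C$. Then, for some integer $b$, all coefficients of $\psi-b$ are $O(\kappa^{-C}\omega)$.
\end{lemma}
\begin{proof}
Put $y=x^\mu$. The first assertion follows on majorizing by Fej\'er kernels and integrating in $y$.

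Let $\phi$ be a polynomial of bounded degree, with at most $J+1$ terms and largest coefficient of modulus $1$. By Vandermonde's determinant, $\max_{i\le J}|\phi^{(i)}|\gg1$ on $[1,2]$. The usual sublevel estimate then gives
\begin{equation}\label{sub}
\operatorname{meas}\{x\in[1,2]:|\phi(x)|\le\epsilon^J\}\ll\epsilon ,
\end{equation}
and this set consists of $O(1)$ intervals.

Let $\Psi$ be the largest modulus of a nonconstant coefficient of $\psi$, and suppose $\Psi\ge1$. Since $\mu<0$, the operator $y^2d^2/dy^2$ multiplies each $x^i$, $i\ge1$, by a nonzero constant. By \eqref{sub}, $|d^2\psi/dy^2|\gg\kappa^{2J}\Psi$ outside $O(1)$ intervals of $\nu$-measure $O(\kappa^2)$. Using Fej\'er kernels on the remaining set,
\[
\kappa\ll\kappa^2+\kappa^2\sum_{|g|\le\kappa^{-2}}\sum_{|h|\le U}\Bigl|\int e((h\cdot\lambda)y+g\psi)\,dy\Bigr|.
\]
The integral is $O(\kappa^{-J}\Psi^{-1/2})$ if $g\ne0$. It is $O((1+|h\cdot\lambda|)^{-1})$ if $g=0$, or if $|h\cdot\lambda|$ exceeds a large multiple of $\kappa^{-2}\Psi$. Hence $\kappa\ll\kappa^2+\kappa^{-J}\Psi^{-1/2}+\kappa^{-J-1}\cR_0$, and so in all cases $\Psi\ll\kappa^{-2J-2}$.

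It follows that, for one integer $b$, the set $\{|\psi-b|\le\omega\}$ has $\nu$-measure $\gg\kappa^{2J+3}$. By the first assertion the same is true of its Lebesgue measure, and \eqref{sub} completes the proof.
\end{proof}

For the next lemma let $M_1\ge M_2$ and $rM_1M_2\asymp X$, and let $z$ be uniformly distributed in $[M_1,2M_1]\times[M_2,2M_2]$. Write $G_z$ for the Hessian of $f(z)=(rz_1z_2)^\delta$, and put
\begin{equation}\label{Q}
Q_z(d)=\frac12d\cdot G_zd=\frac{\delta f(z)}2\Bigl(-\theta\frac{d_1^2}{z_1^2}+2\delta\frac{d_1d_2}{z_1z_2}-\theta\frac{d_2^2}{z_2^2}\Bigr).
\end{equation}
Let $\Delta\le1$, $E_i=\Delta M_i\ge1$ and $V=E_1E_2$. Call $v\in\Z^2$ a \emph{period} at $z$ if $\|(G_zv)_i\|\le1/E_i$ for $i=1,2$.

\begin{lemma}\label{periods}
Suppose that $2\le U\le\Upsilon\le X$, $V\ge\Upsilon^3$ and $T:=X^\delta\Delta^2U\ge\Upsilon^4$.

{\rm(a)} For any integer $j\ne0$ and $v_0\in\Z^2$, the number of $d$ with $|d_i|\le E_i$ for which $jd+v_0$ is a period has mean $O(X^\eps V\Upsilon^{-3})$.

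{\rm(b)} Let $\cC(z)$ count the $(h,h',d,d')$ with $0<|h|,|h'|\le U$ and $1\le d_i,d_i'\le E_i$ for which $\|Q_z(d)\|,\|Q_z(d')\|\le1/U$ and $hd-h'd'$ is a period. Then $\E_z\cC(z)\ll X^\eps V^2\Upsilon^{-3}$.
\end{lemma}
\begin{proof}
Replace the distribution of $z$ by a smooth majorant. As coordinates of size $\asymp1$ we may use $u=M_1z_2/(M_2z_1)$ and $\zeta=\frac\delta2X^{-\delta}f(z)M_2^2/z_2^2$. For $\mathbf a\in\R^3$ put
\[
\phi(u)=-\theta a_1u^2+2\delta a_2u-\theta a_3,\qquad I(\mathbf a)=\E_ze(T\zeta\phi(u)).
\]
Let $T_1=TX^{-\eps}$ and $\kappa_0=(\delta/\theta)^2>1$. We claim that $I(\mathbf a)\ll X^{-100}$, except in the following cases:
\begin{itemize}
\item[(i)] $|\mathbf a|\le1/T_1$;
\item[(ii)] $|a_1|\asymp|a_2|\asymp|a_3|$ and $a_1-\kappa_0a_2^2/a_3\ll1/T_1$, when $I(\mathbf a)\ll(T|\mathbf a|)^{-1/2}$.
\end{itemize}
Indeed, if $|\phi|+|\phi'|\gg|\mathbf a|$ on the support, we integrate by parts. Otherwise $\phi=-\theta a_1(u-u_0)^2+\phi(u_0)$ with $u_0\asymp1$, the $|a_i|$ are comparable, and $|\phi(u_0)|\asymp|a_1-\kappa_0a_2^2/a_3|$. We then take $\zeta^{1/2}(u-u_0)$ as a new variable, integrate by parts in $\zeta$, and apply the second derivative test in the new variable.

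We majorize each condition $\|\cdot\|\le1/N$ by a nonnegative trigonometric polynomial of degree at most $N$ with coefficients $O(1/N)$.

(a) The probability that $v$ is a period is $\ll\E_{|n_i|\le E_i}|I(\mathbf a)|$, where
\[
U\mathbf a=\bigl(2n_1v_1/E_1^2,\ (n_1v_2+n_2v_1)/V,\ 2n_2v_2/E_2^2\bigr).
\]
Here $a_2^2\ge a_1a_3$, so (ii) also forces $|\mathbf a|\ll1/T_1$. With $[v]=\max|v_i|/E_i$, this says $[n][v]\ll U/T_1$. The proportion of $n$ with $[n]\le\omega$ is $O(\omega+1/V)$, and so is the proportion of $d$ with $[jd+v_0]\le\omega$. Dyadic subdivision gives the mean $O(X^\eps V(U/T_1+1/V))$, which proves (a).

(b) Expanding the two conditions on $Q_z$, with frequencies $|g|,|g'|\le U$, gives
\begin{equation}\label{Csum}
\E_z\cC(z)\ll U^{-2}V^2\sum_{g,g',h,h'}\mathcal J(g,g',h,h').
\end{equation}
Here $\mathcal J=\E_{d,d'}|\E_ze(gQ_z(d)+g'Q_z(d'))\Pi_z(hd-h'd')|$, and $\Pi_z\ge0$ is the majorant for periods. By the proof of (a),
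\begin{equation}\label{J1}
\mathcal J\ll X^\eps\Upsilon^{-3}.
\end{equation}
Consider the form $A(x)=gx_1^2+g'x_2^2+2x_3(hx_1-h'x_2)$, with bilinear form $A(x,y)$ and determinant $-(gh'^2+g'h^2)$. Put $\varkappa=|\det A|/U^3$. We show that
\begin{equation}\label{J2}
\mathcal J\ll X^\eps\varkappa^{-1}\Upsilon^{-5}\qquad(\varkappa\ne0).
\end{equation}
Expand $\Pi_z$ with frequency $n$, and put $x=(d_1,d_1',n_1)$ and $y=(d_2,d_2',n_2)$. Then
\[
\mathcal J\ll V^{-3}\sum_{|x|\le E_1}\sum_{0<|y|\le E_2}|I(\mathbf a)|,\qquad
U\mathbf a=\Bigl(\frac{A(x)}{E_1^2},\frac{A(x,y)}V,\frac{A(y)}{E_2^2}\Bigr).
\]
Write $A/U=\pm q\circ\mathsf M$, where $q$ is $x_1^2+x_2^2+x_3^2$ or $x_1x_2+x_3^2$, and $\mathsf M$ is a bounded matrix with $|\det\mathsf M|\asymp\varkappa^{1/2}$. Put $x'=\mathsf Mx/E_1$ and $y'=\mathsf My/E_2$. By comparing volumes, a box with sides $b_1,b_2,b_3$ contains
\begin{equation}\label{box}
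\ll\varkappa^{-1/2}\prod_j(1+b_jE_i)
\end{equation}
points of $\mathsf M\Z^3/E_i$.

Take $\tau=1/T_1$ in case (i), and fix a dyadic size $\tau\asymp|\mathbf a|\ge1/T_1$ in case (ii). By \eqref{box} and Lemma \ref{lattice} with $\omega=\min(1,\tau+E_2^{-2})$, the proportion of $y$ that occur is
\begin{equation}\label{ycount}
\ll X^\eps\varkappa^{-1/2}(\tau+E_2^{-2}).
\end{equation}
Fix such a $y$, and let $\tau_1\asymp\min(1,\tau/|y'|^2)$. If $q$ is indefinite, a bounded automorphism of $q$ arranges that $y'=(y_1',y_2',0)$ with $|y_1'|\ge|y_2'|$. The bounds $a_i\ll\tau$ then give
\[
x'=(w_1,\pm\tau_1w_2,\tau_1^{1/2}w_3),\qquad|w|\ll1 .
\]
In case (i) we have $w_1w_2\pm w_3^2\ll(T_1\tau_1)^{-1}$. In case (ii) we may take $\pm\tau_1=y_2'/y_1'$, and then
\[
w_1w_2-\kappa_0(w_1+w_2)^2/4\pm w_3^2\ll(T_1\tau_1)^{-1}.
\]
If $q$ is definite, then $\tau_1\asymp1$, and after a rotation the corresponding forms are $|w|^2$ and $|w|^2-\kappa_0w_1^2$. All these forms are nondegenerate, as $\kappa_0\ne1$. Apply Lemma \ref{lattice} in the variables $w$ with $\omega=\min(1,(T_1\tau_1)^{-1}+E_1^{-2})$, and then \eqref{box} with sides $\omega^{1/2}(1,\tau_1,\tau_1^{1/2})$. The proportion of $x$ that occur is found to be
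\begin{equation}\label{xcount}
\ll X^\eps\varkappa^{-1/2}\bigl(E_1^{-2}+E_1^{-1}T^{-1/2}+\tau^{1/2}|y'|^{-1}T^{-1}\bigr).
\end{equation}
In both cases $I\ll(T\tau)^{-1/2}X^\eps$. For the first two terms of \eqref{xcount} we use \eqref{ycount}. For the third we use $|y'|\gg\varkappa^{1/2}|y|/E_2$ and sum over all $y\ne0$. Thus
\[
\mathcal J\ll X^\eps\varkappa^{-1}\bigl((T^{-1/2}+E_2^{-2})(E_1^{-2}+E_1^{-1}T^{-1/2})+T^{-3/2}\bigr).
\]
This gives \eqref{J2}, because $E_1^2\ge V\ge\Upsilon^3$ and $T\ge\Upsilon^4$.

For $B\ge U$ there are $O(X^\eps UB)$ quadruples with $|gh'^2+g'h^2|\le B$. This is immediate if $gg'=0$, and otherwise follows from dyadic subdivision, Cauchy's inequality and Lemma \ref{spacing}. In \eqref{Csum} we use \eqref{J1} if $|\det A|\le U$, and \eqref{J2} if not. The sum is $O(X^\eps(U^2\Upsilon^{-3}+U^4\Upsilon^{-5}))$, which proves (b).
\end{proof}

\begin{lemma}\label{types}
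Let $0<\eta\le10^{-3}$, $J\ge1$, $L=X^\eta$ and $U=HL^4$. There is $\sigma>0$, depending only on $\eta$ and $J$, such that the following hold.

{\rm(a)} Let $\rho\le2$, $MN\asymp X$, $n_1,\dots,n_\rho\asymp N\ge1$ and $E=MX^{-1/2}/L\ge1$. Let $P$ be the sum of a real polynomial of degree at most $J$ and a monomial $\beta x^k$ with $|\beta|M^k\le X^J$. Put
\[
\cR=\frac{(UL)^\rho}E+\sum_{0<|h|\le UL}\Bigl(1+\frac E{L^2M^\theta}\Bigl|\sum_ih_in_i^\delta\Bigr|\Bigr)^{-1/2}.
\]
Then, for any real $x_0$ and any interval $I\subset[M,2M]$,
\[
\sum_{m\in I\cap(x_0+\Z)}e(P(m))\prod_{i\le\rho}\Theta(n_im)\ll MH^{-\rho}(X^{-\sigma}+L^6\cR).
\]

{\rm(b)} Let $HL^{100}\le X^{1/12}$, $1\le r\le HL^{15}$, $rM_1M_2\asymp X$ and $M_1\ge M_2\ge X^{1/3}L^4$. If $\deg P\le J$, then
\[
\sum_{m_1\sim M_1,\ m_2\sim M_2}e(P(m_1m_2))\Theta(rm_1m_2)\ll M_1M_2H^{-1}X^{-\sigma}.
\]
Here $m_1$, $m_2$ and $m_1m_2$ may be restricted to arbitrary intervals.
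\end{lemma}
\begin{proof}
We treat both parts together. In (a) put $M_1=M$, $\Delta=X^{-1/2}/L$ and $f_i(m)=(n_im)^\delta$. In (b) put $\rho=1$, $\Delta=X^{-1/3}/L$ and $f_1(m)=(rm_1m_2)^\delta$, and write $P(m)$ for $P(m_1m_2)$. Let $E_i=\Delta M_i$ and $V=\prod E_i$. In (b), Lemma \ref{periods} applies with $\Upsilon=UL^4$, since $T=X^{1/3}L^2$ and $V\asymp X^{1/3}/(rL^2)$.

Put $Z=X^\sigma$. We write $A\lesssim B$ for $A\ll Z^CB$ with $C=C(J)$, and take $\sigma$ so small that each such power of $Z$ is at most $L^{1/10}$.

\smallskip\emph{Step 1: blocks.}
For real $z\in\prod[M_i,2M_i]$, let $\cB_z$ be the set of points of $x_0+\Z$, or of $\Z^2$, in $z+\prod(0,E_i]$. Our sum is the integral of $V^{-1}\sum_{m\in\cB_z}$ over the region of summation, up to $O(\Delta\prod M_i)$. It therefore suffices to show that the modulus of the mean over $\cB_z$ has average $O(H^{-\rho}/Z)$.

Let $F_i$ be the Taylor polynomial of $f_i$ at $z$, of degree $1$ in (a) and $2$ in (b). Then $f_i-F_i\ll1/(HL)$ on $\cB_z$. Let $\ell_i\asymp1/H$ be the value of $\ell$ at $n_iz$, or at $rz_1z_2$. Let $\partial_i(m)$ be $1/(HL)$ plus the indicator that $F_i(m)$ is within $C/(HL)$ of $0$ or $-\ell_i$ modulo $1$, where $C$ is large. Define
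\[
w=\prod_i\chi_{\ell_i}(F_i),\qquad w^\partial=\prod_i\bigl(|\chi_{\ell_i}(F_i)|+\partial_i\bigr)-|w|.
\]
Changing the $F_i$ and $\ell_i$ by $O(1/(HL))$ changes $w$ by $O(w^\partial)$. In particular, the product of the factors $\Theta$ is $w+O(w^\partial)$ on $\cB_z$.

A \emph{piece} is the intersection of a box with sides at most $E_i$ and a residue class to a modulus $q\le L$. Put
\[
\varrho(z)=\frac1V\sum_{0<|h|\le UL}\ \sup_{\cS,\gamma}\Bigl|\sum_{m\in\cS}e(h\cdot F(m)+\gamma\cdot m)\Bigr|,
\]
where $\cS$ runs over pieces, $\gamma=0$ in (a), and $\gamma\in\R^2$ in (b). By Lemma \ref{disc},
\begin{equation}\label{piece}
\sum_\cS|w|\ll\frac{|\cS|+V\varrho}{H^\rho},\qquad
\Bigl|\sum_\cS w\Bigr|+\sum_\cS w^\partial\ll\frac{|\cS|/L+V\varrho}{H^\rho}.
\end{equation}

In (a), the $h$th term of $\varrho$ is $\ll\sum_{q\le L}\min(1,(E\|qh\cdot f'(z)\|)^{-1})$. Integrating in the variable $z^{-\theta}$ gives $\E_z\varrho\ll L^2\cR$. By \eqref{piece} we may thus assume $\cR\le L^{-6}$. In (b), Weyl differencing bounds the square of the $h$th term by $X^\eps/V$ times the number of $d$ with $|d_i|\le E_i$ for which $hd$ is a period. So $\E_z\varrho\ll X^\eps UL\Upsilon^{-3/2}$ by Lemma \ref{periods}(a). In both cases $\E_z\varrho\ll L^{-4}$.

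Call $z$ \emph{regular} if $\varrho(z)\le L^{-3}$ and, in (b), also $\cC(z)\le V^2U^{-3}L^{-1}$. By the bound just proved and Lemma \ref{periods}(b), the other $z$ have probability $O(1/L)$. By \eqref{piece} they contribute $O(H^{-\rho}/L)$.

\smallskip\emph{Step 2: shifting.}
Let $\cD$ be the set of integer vectors with $d_i\sim E_i/(LZ)$; note that $E_i/(LZ)\ge L$. Call $d\in\cD$ \emph{admissible} at $z$ if $\|df_i'(z)\|\le1/U$ for all $i$ in (a), and if $\|Q_z(d)\|\le1/U$ in (b). By Lemma \ref{disc}, a regular $z$ has $\asymp|\cD|U^{-\rho}$ admissible $d$. Call $d$ \emph{resonant} at $z$ if
\[
|\E_{l\le L}e(P(m+ld))|\ge1/Z\quad\text{for some }m\in\cB_z .
\]
Suppose that $z$ is regular, and that the set $\cD'$ of admissible nonresonant $d$ contains at least half of the admissible $d$. We show that
\begin{equation}\label{goal}
\E_{m\in\cB_z}w(m)e(P(m))\ll H^{-\rho}/Z .
\end{equation}

Fix smooth, nonnegative, compactly supported $W_0,W_0^+$ of integral $1$, with $W_0$ supported in $[-1,1]$ and $W_0^+>0$ on $[-2,2]$. Put
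\begin{equation}\label{W}
W(x)=HL^2\sum_{n\in\Z}W_0(HL^2(x+n)),
\end{equation}
and define $W^+$ likewise. In (b) let $W_d(m)=W(d\cdot\nabla F_1(m))$, and similarly $W_d^+$. In (a) let $W_d=W_d^+=1$. In (b) we have
\begin{align*}
F_1(m+ld)&=F_1(m)+l\,d\cdot\nabla F_1(m)+l^2Q_z(d),\\
d\cdot\nabla F_1(m+ld)&=d\cdot\nabla F_1(m)+2lQ_z(d).
\end{align*}
Hence in both cases, for admissible $d$ and $|l|\le L$,
\begin{equation}\label{inv}
(wW_d)(m+ld)-(wW_d)(m)\ll(w^\partial(m)+|w(m)|/L)\,W_d^+(m).
\end{equation}
Let $\cW$ and $\cW^+$ be the averages of $W_d$ and $W_d^+$ over $\cD'$. Put $w^*=w^\partial+|w|(1/Z+1_{\rm edge})$, where the edge consists of the $m\in\cB_z$ that can leave $\cB_z$ under one of these shifts. Averaging \eqref{inv} gives, for any $\phi$ with $|\phi|\le1$,
\begin{multline}\label{shift}
\E_mw(m)\phi(m)=\E_{d\in\cD'}\E_mw(m)W_d(m)\,\E_{l\le L}\phi(m+ld)\\
+O\bigl(\E_m|w||\cW-1|+\E_mw^*\cW^+\bigr).
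\end{multline}
For $\phi=e(P)$ the main term is also $O(\E_mw^*\cW^+)$. Since $\E_mw^*\ll H^{-\rho}/Z$ by \eqref{piece}, this proves \eqref{goal} in (a).

In (b), expand $W$ in a Fourier series; the terms with $|h|>U$ are negligible. Then $\cW-1$ has frequencies $hG_zd$, $h\ne0$, with coefficients $O(1/|\cD'|)$. Majorize $\cB_z$ by a function with Fourier support in $\prod[-1/E_i,1/E_i]$. As $|\cD'|\gg V/(UL^2Z^2)$, we obtain
\[
\E_m|\cW-1|^2\ll\cC(z)/|\cD'|^2\ll L^3Z^4/U\le1/(HZ^2),
\]
and likewise for $\cW^+$. Since $\E_m(|w|+w^*)^2\ll1/H$, Cauchy's inequality gives \eqref{goal}.

\smallskip\emph{Step 3: the resonant case.}
We are done unless the regular $z$ not covered by Step 2 have probability at least $1/Z$. Assume this. We claim that
\begin{equation}\label{struct}
qP=P_0+R,\qquad1\le q\lesssim1,\qquad\partial P_0/\partial m_i\lesssim1/E_i\ \text{ on all blocks},
\end{equation}
where $R$ is a polynomial with integer coefficients in $m-x_0$, or in $m_1m_2$. Granting this, each block splits into at most $L$ pieces on which $e(P)$ is constant up to $O(1/Z)$. Then \eqref{piece} gives \eqref{goal} for every regular $z$, and the lemma follows.

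Put $J_1=2J+2$, and let $\psi_j(m,d)$ be the coefficient of $l^j$ in $P(m+ld)$. For $l\le L$ the terms with $j>J_1$ contribute $O(1/X)$. By Lemma \ref{weyl}(a) and the pigeonhole principle, we may multiply $P$ by an integer $\lesssim1$ so that the following holds. For $\gtrsim|\cD|$ vectors $d$ there is a set of $z$, of probability $\gtrsim U^{-\rho}$, at which $d$ is admissible and
\begin{equation}\label{res}
\|\psi_j(m,d)\|\lesssim L^{-j}\quad(1\le j\le J_1)\quad\text{for some }m\in\cB_z .
\end{equation}
This property survives multiplying $P$ by an integer $\lesssim1$ and subtracting a polynomial like $R$ of degree at most $J_1$ in $m$. We make such changes for $j=J_1,\dots,1$ in turn.

In (a), assume that $P^{(j+1)}\lesssim E^{-j-1}$ on $[M,3M]$, which is true for $j=J_1$. Then the $j$th inequality in \eqref{res} holds with $z$ in place of $m$. Apply Lemma \ref{joint} to $\psi(x)=d^jP^{(j)}(Mx)/j!$, which has at most $J_1+2$ terms, with $\mu=-\theta$ and $\cR_0\ll\cR\le L^{-6}$. For $\gtrsim|\cD|$ values of $d$, it shows that $d^jP^{(j)}/j!$ differs by $\lesssim L^{-j}$ from a fixed integer throughout $[M,3M]$. With $\omega=P^{(j)}(M)/j!$ we therefore have $P^{(j)}/j!-\omega\lesssim E^{-j}$. Lemma \ref{weyl}(b) gives integers $q'\lesssim1$ and $b$ with $q'\omega-b\lesssim E^{-j}$. Replacing $P$ by $q'P-b(m-x_0)^j$ completes the step, and the last step yields \eqref{struct}.

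In (b), write $P=\sum_i\omega_i(m_1m_2)^i$, and assume that
\[
\omega_i(M_1M_2)^i\Delta^{j+1}\lesssim1\qquad(2i>j),
\]
which is vacuous for $j=J_1$. Again we may replace $m$ by $z$ in the $j$th inequality of \eqref{res}. For each of our $d$ there is a ray $z=xz_0$, $1\le x\le2$, on which the corresponding set has measure $\gtrsim1/U$. On this ray $Q_z(d)=x^{-2\theta}Q_{z_0}(d)$. The ratio of $d_1/z_1$ to $d_2/z_2$ lies in $[1/4,4]$, so \eqref{Q} gives $Q_{z_0}(d)\gg T/(UL^4)$. Thus Lemma \ref{joint} applies, with $\cR_0\ll UL^2T^{-1/2}\le1/L$.

The coefficient of $x^{2i-j}$ in $\psi_j(xz_0,d)$ has modulus $\asymp|\omega_i|(M_1M_2)^i(\Delta/(LZ))^j$. Hence $\omega_i(M_1M_2)^i\Delta^j\lesssim1$ for $2i>j$. If $j=2i$ is even, we also get $\|\omega_i(d_1d_2)^i\|\lesssim L^{-j}$ for $\gtrsim|\cD|$ vectors $d$. Apply Lemma \ref{weyl}(b) in $d_1$, fix the multiplier by the pigeonhole principle, and apply it again in $d_2$. This gives $q'\lesssim1$ and $b$ with $q'\omega_i-b\lesssim V^{-i}$, and we replace $P$ by $q'P-b(m_1m_2)^i$. This completes the step, and the last step yields \eqref{struct}.
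\end{proof}

For later use, note that in Lemma \ref{types}(a)
\begin{equation}\label{R1}
\cR\ll UL/E+UL^3X^{-1/4}\qquad(\rho=1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{exp}]
By \eqref{ind} and partial summation it suffices to save a power of $X$ over $X/H$ in
\[
\sum_{X<n\le X'}\Lambda(n)\Theta(n)e(P(n)),\qquad X'\le2X.
\]
Take $J=k$ and $\eta=(1/12-\theta)/100$, so that $HL^{100}=X^{1/12}$. Heath-Brown's identity \cite{HB} reduces the sum to $O(\log^8X)$ sums over $n=n_1\cdots n_8$ with $n_i\sim N_i$. The coefficient of $n_i$ is $O(\log X)$, and is $1$ or $\log n_i$ if $N_i>(2X)^{1/4}$. Put $N_-=HL^{14}$ and $N_+=X^{1/3}L^4$.

Suppose some subproduct $N$ of the $N_i$ lies in $[N_-,N_+]$. By Cauchy's inequality, the square of the sum is bounded by $O(1)$ expressions
\[
X^\eps M\sum_{n_1,n_2\asymp N}\Bigl|\sum_m\Theta(n_1m)\Theta(n_2m)e(P(n_1m)-P(n_2m))\Bigr|,
\]
where $MN\asymp X$ and $m$ runs over a subinterval of $[M,2M]$. Here $E\gg X^{1/6}L^{-5}$. By Lemma \ref{spacing}, applied when $h_1$ and $-h_2$ are comparable,
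\[
\E_{n_1,n_2}\cR\ll X^\eps\bigl((UL)^2/E+UL/N+U^2L^4X^{-1/4}\bigr)\ll L^{-8}.
\]
Lemma \ref{types}(a) gives the required saving.

Otherwise, since $N_-^2\le N_+$, the $N_i$ below $N_-$ have product below $N_-$. The remaining $N_i$ exceed $N_+$, so there are one or two of them. Remove the logarithm by partial summation. If there is one, use Lemma \ref{types}(a) with $\rho=1$ and \eqref{R1}. If there are two, use Lemma \ref{types}(b).
\end{proof}

\subsection{Mean value estimates}
Put
\[
\cF(\alpha)=X^{-\delta}\sum_{n\sim X,\ n\in\cA_c}e(\alpha n^k),\qquad
\cF_0(\alpha)=X^{-\delta}\sum_{n\sim X}\ell(n)e(\alpha n^k),
\]
so that $\cF\ll1$. Let $k_0$ be a large absolute constant. If $k<k_0$, then Lemma \ref{types}(a) gives $\cF-\cF_0\ll X^{-\sigma}$ with $\sigma$ absolute. Theorem \ref{mean} then follows from Hua's lemma, provided $s_0-2\ge\max(2^{k_0},k_0/\sigma)$. From now on $k\ge k_0$. We put $D=X^{2/5}$, and $d$ always denotes a prime with $d\sim D$.

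\begin{lemma}\label{point}
There is an absolute $\sigma_0>0$ such that the following hold for $\alpha=b/q+\beta$ with $(b,q)=1$ and $|\beta|\le X^{502-k}$.

{\rm(a)} If $q\le X^{1/5}$, then $\cF(\alpha)\ll q^{-1/k}(1+X^k|\beta|)^{-1}+X^{-\sigma_0}$.

{\rm(b)} If $d\mid q$ and $q\mid k!\,d^{500}$, then $\cF(\alpha)\ll X^{-\sigma_0}$.
\end{lemma}
\begin{proof}
Put $N=q$ in (a) and $N=k!\,d$ in (b). On each class modulo $N$, the function $bn^k/q$ agrees modulo $1$ with a polynomial of degree at most $500$. Write $n=Nm$, and apply Lemma \ref{types}(a) with $\rho=1$, $J=502$ and $\eta=10^{-3}$. By \eqref{R1}, $L^6\cR\ll X^{-1/60}L^{12}$. Hence $\cF-\cF_0\ll X^{-\sigma_0}$.

By partial summation it remains to bound $g=X^{-1}\sum_{X<n\le X'}e(\alpha n^k)$. Let $S(q,b)=\sum_{x\le q}e(bx^k/q)$. Classically \cite[Chapters 2 and 4]{Va}, $S(q,b)\ll q^{1-1/k}$ and
\begin{equation}\label{class}
g\ll q^{-1}|S(q,b)|(1+X^k|\beta|)^{-1}+q(1+X^k|\beta|)/X .
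\end{equation}
This proves (a) if $X^k|\beta|\le X^{1/2}$. If $X^{1/2}<X^k|\beta|\le X^{502}$, van der Corput's derivative tests \cite[Chapter 2]{GK}, of absolutely bounded order, save an absolute power of $X$ in each class modulo $q$.

In (b), suppose $|g|\ge X^{-\sigma_0}$, and let $N_1=\lfloor X^{0.52}\rfloor$. For some $a\asymp X$ with $d\nmid a$ we have $|\E_{l\le N_1}e(\alpha(a+Nl)^k)|\gg X^{-\sigma_0}$. For $j>7000$ the coefficient of $l^j$ is $O(X^{-1}N_1^{-j})$ modulo $1$. If $\sigma_0$ is small, Lemma \ref{weyl}(a) with $J=7000$ therefore gives an integer $1\le r\ll X^{0.01}$ such that
\[
\|r\alpha a^{k-j}d^j\|\ll X^{0.01}N_1^{-j}\qquad(1\le j\le k).
\]
By Lemma \ref{descent}, $\|rd\alpha\|\ll X^{0.49-k}$. As $k$ is large, this forces $q\mid rd$ and $X^k|\beta|\ll X^{0.09}$. Hence $q\mid k!\,d$ and $S(q,b)\ll d^{1/2}$. Now \eqref{class} gives $g\ll X^{-1/5}$, a contradiction.
\end{proof}

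Fix an absolute integer $u$ with $2u\sigma_0\ge502$, and put $\Phi=|\cF|^{2u}$. Both $\Phi$ and its Fourier coefficients are nonnegative. Using a Fej\'er kernel and a triangle function, we get for any $q$, $\alpha_0$ and $0<\omega\le1/2$
\begin{equation}\label{pos}
\int_{\|q(\alpha-\alpha_0)\|\le\omega}\Phi\ll\omega\sum_{|n|\le1/\omega}\widehat\Phi(qn)\ll\int_{\|q\alpha\|\le\omega}\Phi .
\end{equation}
Put $B=X^{500-k}$. By Lemma \ref{point} and \eqref{pos},
\begin{equation}\label{local}
\int_{\|\alpha\|\le X^2B}\Phi\ll X^{-k},\qquad
\int_{\|k!\,d^{500}(\alpha-\alpha_0)\|\le B}\Phi\ll X^{-k}.
\end{equation}

In the rest of this subsection $L=\lfloor X^{1/200}\rfloor$ and $g_{a,d}(\alpha)=\E_{l\le L}e(\alpha(a+dl)^k)$.

\begin{lemma}\label{decomp}
There are weights $\pi(a,d)\ge0$, supported on $a\sim X$ with $d\nmid a$, such that $\sum\pi(a,d)\ll1$, $\pi(a,d)\ll X^{0.18}/(XD)$, and
\[
\cF(\alpha)=\sum_{a,d}\pi(a,d)g_{a,d}(\alpha)+O(1/L)\qquad\text{for all }\alpha .
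\]
\end{lemma}
\begin{proof}
Let $w=1_{\cA_c}$ and $W_d(a)=W(d\delta a^{-\theta})$, with $W$ as in \eqref{W}, and define $W_d^+$ likewise. Let $w^\partial(a)$ indicate that $a^\delta$ or $(a+1)^\delta$ is within $C/(HL)$ of an integer. By Lemma \ref{disc} and the second derivative test, $\E_{a\sim X}w^\partial\ll1/(HL)$.

Since $L^2D^2/X\le L^{-3}$, Taylor's formula gives \eqref{inv}. Hence \eqref{shift} holds on the block $(X,2X]$, with $Z=L$ and with $\cD'$ the set of all primes $d\sim D$. Here $\E w^*\ll1/(HL)$. The products $hd$ with $0<|h|\le HL^3$ are distinct, so the Kusmin--Landau inequality gives
\[
\E_a|\cW-1|^2\ll|\cD'|^{-2}\sum_{h,h',d,d'}\min\Bigl(1,\frac H{|hd-h'd'|}\Bigr)\ll\frac{H^2L^4}D\le\frac1{HL^2},
\]
and likewise for $\cW^+$. The error in \eqref{shift} is thus $O(1/(HL))$, and $\E w\cW\ll1/H$.

Take $\pi(a,d)=X^{-\delta}|\cD'|^{-1}w(a)W_d(a)$, which is $\ll H^2L^2(\log X)/(XD)$. The pairs with $d\mid a$ have total weight $O(X^{0.18}/D)$ and may be discarded.
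\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
It suffices to show that $\int_0^1|\cF|^{2t}\ll X^{\eps-k}$ for $2t=k^2-k-2$.

At most one reduced fraction with denominator at most $X^{500}$ lies within $B$ of $\alpha$. Let $q(\alpha)$ be its denominator, and put $q(\alpha)=\infty$ if there is none; we agree that no $d$ divides $\infty$. Only $O(1)$ primes $d$ divide $q(\alpha)$, so by Lemma \ref{decomp}
\[
|\cF(\alpha)|\le\cF^*(\alpha)+O(1/L),\qquad\cF^*(\alpha)=\sum_{a,\ d\nmid q(\alpha)}\pi(a,d)|g_{a,d}(\alpha)|.
\]
Since $L^{-2t}\le X^{-k}$, we may restrict attention to the $\alpha$ with $|\cF|\le2\cF^*$.

Let $\beta_j=\binom kj\alpha a^{k-j}d^j$ and $\boldsymbol\beta(\alpha,a,d)=(\beta_1,\dots,\beta_k)$. Divide $(\R/\Z)^k$ into cells $\Omega$ with sides $L^{-1},\dots,L^{-k}$. Let $m_\Omega$ be the supremum on $\Omega$ of $|\E_{l\le L}e(\sum_j\beta_jl^j)|^{k(k+1)}$. The large sieve \cite[Lemma 5.3]{Va} and Lemma \ref{vmvt} give $\sum_\Omega m_\Omega\ll X^\eps$. By H\"older's inequality,
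\begin{equation}\label{cells}
\cF^*(\alpha)^{k(k+1)}\ll\sum_\Omega m_\Omega\sum_{\substack{a,\ d\nmid q(\alpha)\\ \boldsymbol\beta(\alpha,a,d)\in\Omega}}\pi(a,d).
\end{equation}
We distinguish three ranges.

\smallskip\emph{The range $q(\alpha)\le X^{1/5}$.}
By Lemma \ref{point}(a), this contributes
\[
\ll X^{-k}\sum_qq^{1-2t/k}+X^{501-k-2t\sigma_0}\ll X^{-k}.
\]

\emph{The range $q=q(\alpha)\sim Q$ with $X^{1/5}\le Q\le X^{6/5}$.}
Suppose $(a,d)$ and $(a',d')$ both occur in the inner sum of \eqref{cells}. As $k$ is large, comparison of $\beta_k$ and $\beta_{k-1}$ gives
\[
d^k\equiv d'^k,\qquad kad^{k-1}\equiv ka'd'^{k-1}\pmod q.
\]
So the pairs lie in $O(X^\eps)$ classes modulo $q$, and
\[
\cF^*(\alpha)^{k(k+1)}\ll X^{0.18+\eps}\Bigl(\frac1Q+\frac1X\Bigr)\Bigl(\frac1Q+\frac1D\Bigr)\ll Q^{-1}X^{-0.02+\eps}.
\]
By \eqref{pos}, the divisor bound and \eqref{local},
\[
\int_{q(\alpha)\sim Q}\Phi\ll QB\sum_{q\sim Q}\sum_{\substack{|n|\le1/B\\q\mid n}}\widehat\Phi(n)
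\ll QX^\eps B\sum_{|n|\le1/B}\widehat\Phi(n)+Q^2B\widehat\Phi(0)\ll QX^{\eps-k}.
\]
Since $2t-2u\ge0.99k(k+1)$, the contribution is $\ll Q^{0.01}X^{-0.0198+\eps-k}\ll X^{-k}$.

\smallskip\emph{The range $q(\alpha)>X^{6/5}$.}
Call this set $\mathfrak n$. Fix a cell $\Omega$, and a triple with $\alpha\in\mathfrak n$, $d\nmid q(\alpha)$, $\pi(a,d)>0$ and $\boldsymbol\beta(\alpha,a,d)\in\Omega$. Let $(\alpha',a',d')$ be any such triple, and put $y=a'd-ad'\ll XD$. We have $(j+1)a'\beta'_{j+1}=(k-j)d'\beta'_j$, whereas
\[
(j+1)a'\beta_{j+1}-(k-j)d'\beta_j=(k-j)\binom kj\alpha y\,a^{k-1-j}d^j.
\]
Hence $\|k!\,\alpha y\,a^{k-1-j}d^j\|\ll XL^{-j}$ for $1\le j<k$. Lemma \ref{descent}, applied to the indices $j\ge500$, gives $\|k!\,d^{500}y\alpha\|\le B$. It follows that $y=0$ or $q(\alpha)\mid k!\,y$. So $y$ takes $O(X^{1/5})$ values. Each value determines $d'$ modulo $d$, and so leaves $O(1)$ pairs $(a',d')$. The pairs that can occur for $\Omega$ therefore have total weight $O(X^{0.2+0.18-1.4})$.

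For a fixed pair $(a,d)$, any two points $\alpha,\alpha'$ sent to $\Omega$ satisfy $\|k!\,d^{500}(\alpha-\alpha')\|\le B$, again by Lemma \ref{descent}. Multiplying \eqref{cells} by $\Phi$, integrating and using \eqref{local}, we obtain
\begin{equation}\label{high}
\int_{\mathfrak n}|\cF|^{k(k+1)+2u}\ll X^{-k-1.02+\eps}.
\end{equation}

Next let $r=k-10^5$. The moment $\int_0^1|Lg_{a,d}|^{r(r+1)}$ counts solutions of
\[
\sum_{j=1}^k\binom kja^{k-j}d^jh_j=0,\qquad h_j=\sum_{i\le r(r+1)/2}(l_i^j-l_i'^j)\ll L^j.
\]
Given $h_1,\dots,h_{j-1}$, this equation determines $h_j$ modulo $d$, and confines it to an interval of length $O(dL^{j+1}/X)$. Given $h_1,\dots,h_{r-1}$, there are $O(X^\eps L^{r(r+1)/2})$ solutions, by Lemma \ref{vmvt} with $\cS=\{a+dl:l\le L\}$. Thus, by H\"older's inequality,
\begin{equation}\label{low}
\int_{\mathfrak n}|\cF|^{r(r+1)}\ll X^\eps L^{-r(r+1)/2}\prod_{j=2}^r(1+L^j/X)\ll X^{200-r}.
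\end{equation}
Interpolate between \eqref{high} and \eqref{low}, giving \eqref{low} the weight $1.02/(10^5+201.02)$. This yields the bound $X^{\eps-k}$ at an exponent not exceeding
\[
k(k+1)+2u-1.01(2k-10^5),
\]
which is at most $2t$ when $k_0$ is large.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $X=\cN^{1/k}$ and $S(\alpha)=\sum_{p\le X,\ p\in\cP_c}e(\alpha p^k)$. By orthogonality,
\[
R_{s,k}^{(c)}(\cN)=\int_0^1S(\alpha)^se(-\alpha\cN)\,d\alpha .
\]
We take $s_0\ge20$ as in Theorem \ref{mean}, and assume $s\ge\max(k^2-k,s_0)$. Akbal and G\"ulo\u glu treated the major arcs for $s\ge\max(5,k+1)$ and $c<\min(12/11,s/k)$, which covers our range.

\begin{lemma}[{Major Arcs, \cite[Lemma 3.1]{AG}}]\label{major}
For every sufficiently large fixed $\kappa$,
\[
\int_{\mathfrak M_\kappa}S(\alpha)^se(-\alpha\cN)\,d\alpha=\biggl(\frac{\Gamma(1+\delta/k)^s}{\Gamma(s\delta/k)}\mathfrak S(\cN)+o(1)\biggr)\frac{X^{s\delta-k}}{\cL^s}.
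\]
\end{lemma}

\begin{lemma}[Minor Arcs]\label{minor}
There is $C$, independent of $\kappa$, such that
\[
\int_{\mathfrak m_\kappa}|S(\alpha)|^s\,d\alpha\ll X^{s\delta-k}\cL^{C-\kappa\delta/k}.
\]
\end{lemma}
\begin{proof}
Put $\Psi_N(\alpha)=N^\delta\sup_{a,q}(q+N^k|q\alpha-a|)^{-1/3}$. By Theorem \ref{exp}, Lemma \ref{kum} and partial summation, there are $\sigma,C_1>0$ such that
\[
S\ll X^{\delta-\sigma}+\Psi,\qquad\Psi=\cL^{C_1}\sum_{N=2^j\le X}\Psi_N .
\]
Consequently $|S|^s\ll\Psi^s+X^{\delta-\sigma}|S|^{s-1}$.

Split $S$ into dyadic ranges. By counting solutions of the underlying equation, Theorem \ref{mean} gives $\int_0^1|S|^{2t}\ll X^{2t\delta-k+\eps}$. Since $2t\le s-1$ and $S\ll X^\delta$, the second term contributes $O(X^{s\delta-k-\sigma/2})$.

On $\mathfrak m_\kappa$ we have $q+N^k|q\alpha-a|\ge\max(1,(N/X)^k\cL^\kappa)$ for all $a,q$. As $\delta/k\le1/3$, this gives $\Psi_N\le X^\delta\cL^{-\kappa\delta/k}$. Also
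\[
\int_0^1\Psi_N^{s-1}\ll N^{(s-1)\delta-k}\sum_qq^{1-(s-1)/3}\ll X^{(s-1)\delta-k}.
\]
These two bounds handle $\Psi^s$.
\end{proof}

For large $\kappa$ the bound in Lemma \ref{minor} is $o(X^{s\delta-k}\cL^{-s})$. Together with Lemma \ref{major}, this proves Theorem \ref{main}.

\end{document}
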